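\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ce}{\mathcal{E}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\spc}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\vf}{\varphi}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\newcommand{\sym}{\widehat{\otimes}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the characterization theorems]
{A short proof of the general characterization theorems
in white noise analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $[\ce]_u\subset (L^2)\subset[\ce]_u^*$ be the Gel'fand triple
which Asai, Kubo and Kuo attach to a growth function $u$. We give a
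short proof of their characterization of generalized and test
functions by the $S$-transform. Both theorems follow from Parseval's
identity on a finite-dimensional torus, with one tangent line to a
convex function needed in the case of generalized functions. No
polarization estimate, kernel theorem or theory of equivalent growth
functions is used. The norm estimates are obtained under the condition
$a\|i\|_{HS}^2<1$, in place of $ae^2\|i\|_{HS}^2<1$. We also derive
the theorems on the intrinsic topology and on Hida measures.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

We work with a real Fr\'echet space $\ce$ whose topology comes from
inner product norms $|\cdot|_p$, $p=0,1,2,\dots$. The completions
$\ce_p$ and their duals $(\ce_p',|\cdot|_{-p})$ form a chain
$\ce\subset\ce_p\subset\ce_0\subset\ce_p'\subset\ce'$ of dense
inclusions. The standing hypotheses are:
\begin{itemize}
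\item[(a)] $|\cdot|_p\le\rho\,|\cdot|_{p+1}$ for all $p$, with a fixed
$0<\rho<1$.
\item[(b)] For each $p$, the inclusion $i_{q,p}:\ce_q\to\ce_p$ is
Hilbert--Schmidt for some $q\geq p$.
\end{itemize}
Together they give $\|i_{q,p}\|_{HS}\to0$ as $q\to\infty$. A subscript
$c$ denotes complexification, and all pairings are bilinear.

Write $\mu$ for the standard Gaussian measure on $\ce'$ and $(L^2)$ for
$L^2(\mu)$. An element of $(L^2)$ has a Wiener--It\^o expansion
\begin{equation}\label{eq:chaos}
 \vf=\sum_{n=0}^\infty\la\wick{\cdot^{\otimes n}},f_n\ra
\end{equation}
with symmetric kernels $f_n$, and its squared norm is
$\sum n!|f_n|_0^2$. Test and generalized functions are series of this
form with other weights. The $S$-transform of such a series is
\begin{equation}\label{eq:S}
 S\vf(\xi)=\sum_{n=0}^\infty\la f_n,\xi^{\otimes n}\ra,
 \qquad \xi\in\ce_c .
\end{equation}
It determines the kernels, because the powers $\xi^{\otimes n}$ span a
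dense subspace of the symmetric tensors.

A characterization theorem describes the range of $S$ by analyticity
and growth. For the Hida--Kubo--Takenaka space such theorems were
proved by Potthoff and Streit \cite{ps} and by Kuo et al.~\cite{kps};
see \cite{klpsw} for the earlier work of Kondratiev and of Lee.
Kondratiev and Streit \cite{ks} treated the weights $(n!)^\beta$.
General weight sequences are treated by Cochran et al.~\cite{cks} and
in \cite{akk2}. Asai, Kubo and Kuo \cite{akk} start instead from a
growth function $u$. They characterize generalized functions, test
functions and Hida measures, and they describe the topology by
supremum norms. Gannoun et al.~\cite{ghor} obtained a closely related
duality theorem for spaces of entire functions.

The proof in \cite{akk} passes from $u$ to a weight sequence, applies
the theorems for sequences, and returns to $u$ through the equivalence
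theorems of \cite{akk3}. The shortest earlier argument that we know is
the direct one in \cite[Lemma 10, Theorems 11 and 15]{klpsw}, for
$u(r)=e^r$; a version of it gives the norm estimates in \cite{akk}. It
bounds the Taylor polynomials by Cauchy's inequality, bounds the
associated multilinear forms by polarization, applies the kernel
theorem, and sums over a basis.

The first purpose of this paper is to replace these four steps by one
application of Parseval's identity (Lemma \ref{lem:torus}). The point
is that the Hilbert--Schmidt hypothesis puts a whole torus, built on an
orthonormal basis for the stronger norm, on a sphere of the weaker norm
whose radius is bounded independently of the dimension. The two
characterization theorems \cite[Theorems 3.2 and 3.4]{akk} then need
only Lemmas \ref{lem:series} and \ref{lem:dual}. The second purpose is
to prove the theorems on the intrinsic topology and on measures
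\cite[Theorems 4.1 and 4.4]{akk} without the operator theory of
\cite{kks}. This is done in section \ref{sec:4}. Section \ref{sec:5}
covers weight sequences. We do not discuss the operators and Wick
products of \cite[section 5]{akk}.

The ingredients of Lemma \ref{lem:torus} have precedents. Monomial
expansions on polydiscs in nuclear spaces were used by Boland and
Dineen \cite{bd}. Gaussian averages of $|F|^2$ over finite-dimensional
subspaces were used by Grothaus et al.~\cite{gmn}, who take the
Potthoff--Streit theorem as known. Testing on finite linear
combinations is the usual device for reproducing kernel spaces
\cite{ar}.

The one fact that we quote from several complex variables is classical
\cite[section 2.2]{ho}: \emph{a locally bounded function on $\spc^d$
which is entire in each variable is the sum of a power series
converging absolutely and locally uniformly on $\spc^d$.}

\section{Legendre and dual Legendre transforms}\label{sec:2}

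As in \cite{akk}, the class $C_{+,1/2}$ consists of the positive
continuous functions $u$ on $[0,\infty)$ with
$r^{-1/2}\log u(r)\to\infty$ as $r\to\infty$. From now on we fix
$u\in C_{+,1/2}$ such that
\begin{itemize}
\item[(U0)] $\inf_{r\ge0}u(r)=1$,
\item[(U2)] $\limsup_{r\to\infty}r^{-1}\log u(r)<\infty$,
\item[(U3)] $\theta(t)=\frac12\log u(t^2)$ is convex on $[0,\infty)$.
\end{itemize}
Thus $\theta\ge0$ and $\theta(t)/t\to\infty$. We do not assume that $u$
is increasing. The Legendre transform of a function $w\ge0$ and the
dual Legendre transform of $u$ are
\[
 \ell_w(n)=\inf_{r>0}\frac{w(r)}{r^n},\qquad
 u^*(r)=\sup_{s\ge0}\frac{e^{2\sqrt{rs}}}{u(s)} .
\]
Note that $\ell_u(n)>0$ and $\ell_u(0)=u^*(0)=1$. For bounded $r$ the
supremum can be restricted to a compact interval, so $u^*$ is finite
and continuous. By (U2) we have $u(r)\le c_1e^{c_2r}$ for some
$c_1,c_2>0$. Taking $r=n/c_2$ and using $n!\le n^n$ gives
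\begin{equation}\label{eq:A1}
 n!\,\ell_u(n)\le c_1(ec_2)^n .
\end{equation}

The three lemmas below replace the results of \cite{akk3} on which
\cite{akk} relies. The second is one half of an identity from that
paper (see \cite[Fact 2.7]{akk}). The third is needed only for Hida
measures.

\begin{lemma}\label{lem:series}
For all $r\ge0$,
\[
 \cl_u(r):=\sum_{n=0}^\infty\ell_u(n)r^n\le2u(2r),\qquad
 \cl_u^{\#}(r):=\sum_{n=0}^\infty\frac{r^n}{(n!)^2\ell_u(n)}
 \le2u^*(2r).
\]
\end{lemma}

\begin{proof}
By definition $\ell_u(n)r^n\le u(r)$. Since $x^n/n!\le e^x$ for
$x\ge0$,
\[
 \frac{r^n}{(n!)^2\ell_u(n)}
 =\sup_{s>0}\frac1{u(s)}\Big(\frac{(\sqrt{rs}\,)^n}{n!}\Big)^2
 \le u^*(r).
\]
In both inequalities replace $r$ by $2r$, multiply by $2^{-n}$ and sum.
\end{proof}

\begin{lemma}\label{lem:dual}
For all $n\ge0$ we have $\ell_u(n)\ell_{u^*}(n)\le(e/n)^{2n}$, where
the right side is $1$ for $n=0$.
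\end{lemma}

\begin{proof}
The case $n=0$ follows from $\ell_u(0)=u^*(0)=1$. For $n\ge1$, the
function $\theta(x)-n\log x$ has a minimum at some $t>0$. Its one-sided
derivatives there give $\theta'_-(t)\le n/t\le\theta'_+(t)$. So
$s=n/t$ is the slope of a supporting line of $\theta$ at $t$, and
\[
 u^*(s^2)=\sup_{x\ge0}e^{2sx-2\theta(x)}=e^{2st-2\theta(t)}
 =\frac{e^{2n}}{u(t^2)} .
\]
Hence $\ell_u(n)\ell_{u^*}(n)\le u(t^2)u^*(s^2)/(st)^{2n}=(e/n)^{2n}$.
\end{proof}

\begin{lemma}\label{lem:even}
For all $t\ge0$,
\[
 u(t^2)^{1/2}\le u(0)^{1/2}
 +2\sum_{n=0}^\infty\ell_u(2n)^{1/2}\,t^{2n}.
\]
\end{lemma}

\begin{proof}
Let $t>0$, and let $s$ be the slope of a supporting line of $\theta$
at $t$. If $s\le0$, then $\theta(t)\le\theta(0)$ and we are done. If
$s>0$, then for all $x>0$ and $k\ge0$,
\[
 e^{\theta(x)}\ge e^{\theta(t)-st}e^{sx}
 \ge e^{\theta(t)-st}(sx)^k/k!.
\]
Thus $\ell_u(k)^{1/2}\ge e^{\theta(t)-st}s^k/k!$, and the series is at
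least $e^{\theta(t)-st}\cosh st\ge e^{\theta(t)}/2$.
\end{proof}

\section{Characterization theorems}\label{sec:3}

Let $[\ce_p]_u$ and $[\ce_p]_u^*$ be the Hilbert spaces of series
\eqref{eq:chaos} with the respective norms
\[
 \|\vf\|_{p,u}^2=\sum_{n=0}^\infty\frac{|f_n|_p^2}{\ell_u(n)},\qquad
 \|\Phi\|_{-p,(u)}^2=\sum_{n=0}^\infty(n!)^2\ell_u(n)|f_n|_{-p}^2 .
\]
They are dual to each other under the pairing
$\lla\cdot,\cdot\rra$ which takes two sequences of kernels to
$\sum n!\la g_n,f_n\ra$. The space of test functions is the projective
limit $[\ce]_u=\bigcap_p[\ce_p]_u$, and its dual is
$[\ce]_u^*=\bigcup_p[\ce_p]_u^*$.

By \eqref{eq:A1} and (a), $[\ce_p]_u\subset(L^2)$ as soon as
$ec_2\rho^{2p}\le1$. This gives the triple
$[\ce]_u\subset(L^2)\subset[\ce]_u^*$. The renormalized exponential
$\wick{e^{\la\cdot,\xi\ra}}$, $\xi\in\ce_c$, has kernels
$\xi^{\otimes n}/n!$ and squared norm $\cl_u^{\#}(|\xi|_p^2)$ in
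$[\ce_p]_u$. It is therefore a test function by Lemma
\ref{lem:series}, and \eqref{eq:S} is the usual definition
$S\Phi(\xi)=\lla\Phi,\wick{e^{\la\cdot,\xi\ra}}\rra$.

A complex function $F$ on a complex vector space is called
\emph{G-entire} if $z\mapsto F(z\xi+\eta)$ is entire for all vectors
$\xi,\eta$. The next lemma is the main step.

\begin{lemma}\label{lem:torus}
Let $X\ne\{0\}$ be a complex vector space with inner product norms
$|\cdot|_X$ and $|\cdot|_H$, and let $H$ be its completion for
$|\cdot|_H$. Suppose that $\sum_j|e_j|_X^2\le\tau<\infty$ for every
finite $|\cdot|_H$-orthonormal system $\{e_j\}$ in $X$. Let $w\geq0$ be
continuous on $[0,\infty)$, and let $F$ be G-entire on $X$ with
$|F(\xi)|^2\le w(|\xi|_X^2)$. Then there are $f_n\in(H')^{\sym n}$ such
that
\[
 F(\xi)=\sum_{n=0}^\infty\la f_n,\xi^{\otimes n}\ra\quad(\xi\in X),
 \qquad |f_n|_{H'}^2\le\tau^n\ell_w(n).
\]
\end{lemma}

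\begin{proof}
Define $P_n(\xi)$ by $F(z\xi)=\sum_nP_n(\xi)z^n$. Let $V\ne\{0\}$ be a
finite-dimensional subspace of $X$. Choose a basis $e_1,\dots,e_d$ of
$V$ which is orthonormal for $|\cdot|_H$ and orthogonal for
$|\cdot|_X$, and put $\sigma=\sum|e_j|_X^2\le\tau$. For
$\xi=\sum z_je_j$ we have a power series
$F(\xi)=\sum_\beta c_\beta z^\beta$, whose part of degree $n$ is
$P_n(\xi)$.

On the torus $|z_1|^2=\dots=|z_d|^2=r/\sigma$ we have $|\xi|_X^2=r$.
Parseval's identity on this torus gives
$\sum_\beta|c_\beta|^2(r/\sigma)^{|\beta|}\le w(r)$. Keep the terms of
degree $n$ and take the infimum over $r>0$:
\begin{equation}\label{eq:parseval}
 \sum_{|\beta|=n}|c_\beta|^2\le\tau^n\ell_w(n).
\end{equation}
Now $z^\beta$ is the coordinate of $\xi^{\otimes n}$ along
$e_1^{\otimes\beta_1}\otimes\dots\otimes e_d^{\otimes\beta_d}$, and
these tensors are orthonormal in $H^{\otimes n}$. So
\eqref{eq:parseval} and the Schwarz inequality give
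\[
 \Big|\sum_kb_kP_n(\xi_k)\Big|^2\le\tau^n\ell_w(n)\,
 \Big|\sum_kb_k\xi_k^{\otimes n}\Big|_H^2
\]
for finitely many $b_k\in\spc$ and $\xi_k\in V$. Every finite subset of
$X$ lies in some $V$. Hence $\xi^{\otimes n}\mapsto P_n(\xi)$ extends
to a linear functional $f_n$ on $H^{\sym n}$ with
$|f_n|_{H'}^2\le\tau^n\ell_w(n)$.
\end{proof}

We treat generalized functions first.

\begin{theorem}\label{thm:gen}
Let $u\in C_{+,1/2}$ satisfy {\rm(U0), (U2), (U3)}.

\noindent{\rm(i)} For $\Phi\in[\ce_p]_u^*$ and $\xi\in\ce_c$,
\[
 |S\Phi(\xi)|\le\sqrt2\,\|\Phi\|_{-p,(u)}\,u^*(2|\xi|_p^2)^{1/2}.
\]

\noindent{\rm(ii)} A function $F:\ce_c\to\spc$ equals $S\Phi$ for some
(necessarily unique) $\Phi\in[\ce]_u^*$ if and only if it is G-entire
and, for some $K,a,p\ge0$,
\begin{equation}\label{eq:gen}
 |F(\xi)|\le K\,u^*(a|\xi|_p^2)^{1/2},\qquad\xi\in\ce_c .
\end{equation}

\noindent{\rm(iii)} Let $F=S\Phi$ satisfy \eqref{eq:gen}, and let
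$q>p$. If $ae^2\|i_{q,p}\|_{HS}^2<1$, then
\[
 \|\Phi\|_{-q,(u)}\le K\big(1-ae^2\|i_{q,p}\|_{HS}^2\big)^{-1/2}.
\]
Under the weaker condition $\lambda:=a\|i_{q,p}\|_{HS}^2<1$ we have
\[
 \|\Phi\|_{-q,(u)}^2\le K^2\big(1+e^2\lambda(1-\lambda)^{-2}\big).
\]
\end{theorem}

\begin{proof}
For $\Phi\in[\ce_p]_u^*$ the Schwarz inequality gives
\[
 \sum_n|f_n|_{-p}\,t^n\le\|\Phi\|_{-p,(u)}\,\cl_u^{\#}(t^2)^{1/2},
 \qquad t\ge0.
\]
With Lemma \ref{lem:series} this proves (i). It also shows that
\eqref{eq:S} converges uniformly on $|\cdot|_p$-bounded sets, so
$S\Phi$ is G-entire.

Conversely, let $F$ be G-entire and satisfy \eqref{eq:gen}. Take $q>p$
with $\lambda<1$. Apply Lemma \ref{lem:torus} to $X=\ce_c$ with
\[
 |\cdot|_X=|\cdot|_p,\quad|\cdot|_H=|\cdot|_q,\quad
 \tau=\|i_{q,p}\|_{HS}^2,\quad w(r)=K^2u^*(ar).
\]
It gives kernels with $|f_n|_{-q}^2\le K^2\lambda^n\ell_{u^*}(n)$. By
Lemma \ref{lem:dual}, the series $\Phi$ with these kernels satisfies
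\[
 \|\Phi\|_{-q,(u)}^2\le K^2\sum_{n=0}^\infty
 \Big(\frac{n!\,e^n}{n^n}\Big)^2\lambda^n .
\]
The inequalities $n!\le n^n$ and $n!\le e\sqrt n\,(n/e)^n$, $n\ge1$,
give the two bounds in (iii). In particular $\Phi\in[\ce]_u^*$, and
$S\Phi=F$.
\end{proof}

For test functions the lemma is applied to the dual norms.

\begin{theorem}\label{thm:test}
Let $u\in C_{+,1/2}$ satisfy {\rm(U0), (U2), (U3)}.

\noindent{\rm(i)} For $\vf\in[\ce_p]_u$ and $\xi\in\ce_c$,
\[
 |S\vf(\xi)|\le\|\vf\|_{p,u}\,\cl_u(|\xi|_{-p}^2)^{1/2}
 \le\sqrt2\,\|\vf\|_{p,u}\,u(2|\xi|_{-p}^2)^{1/2}.
\]

\noindent{\rm(ii)} A function $F:\ce_c\to\spc$ equals $S\vf$ for some
(necessarily unique) $\vf\in[\ce]_u$ if and only if it is G-entire and,
for every $a>0$ and $p\ge0$, there is $K\ge0$ with
\begin{equation}\label{eq:test}
 |F(\xi)|\le K\,u(a|\xi|_{-p}^2)^{1/2},\qquad\xi\in\ce_c .
\end{equation}

\noindent{\rm(iii)} Let $F$ be G-entire and satisfy \eqref{eq:test} for
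one triple $K,a,p$ with $a>0$. If $0\le q<p$ and
$a\|i_{p,q}\|_{HS}^2<1$, then $F=S\vf$ with $\vf\in[\ce_q]_u$ and
\[
 \|\vf\|_{q,u}\le K\big(1-a\|i_{p,q}\|_{HS}^2\big)^{-1/2}.
\]
\end{theorem}

\begin{remark}
Part (iii) implies the estimate in \cite{akk}, which has $ae^2$ in
place of $a$. In the arXiv text of \cite[Theorem 3.4]{akk} the
condition in (ii) is misprinted as ``there exist $K,a,p$''; the
function $\la f,\cdot\ra$ with $f\in\ce_p\setminus\ce$ shows that this
cannot be meant. Our quantifiers are those of Theorem 1.2 there and of
the remark following Theorem 3.4. The value $a=0$ is excluded because
it forces $F$ to be constant. Part (i) is printed there with $|\xi|_p$
and without the exponents $1/2$. That form also follows from (i) and
Lemma \ref{lem:series}, since $\cl_u\ge1$ is increasing and
$2<\sqrt{2e/\log2}$.
\end{remark}

\begin{proof}
The Schwarz inequality and Lemma \ref{lem:series} give
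\begin{equation}\label{eq:majorant}
 \sum_n|f_n|_p\,t^n\le\|\vf\|_{p,u}\,\cl_u(t^2)^{1/2}
 \le\sqrt2\,\|\vf\|_{p,u}\,u(2t^2)^{1/2},\qquad t\ge0 .
\end{equation}
This proves (i) and shows that $S\vf$ is G-entire. Given $a>0$ and $p$,
choose $q\ge p$ with $2\rho^{2(q-p)}\le a$. Then
\[
 \cl_u(|\xi|_{-q}^2)\le\cl_u(a|\xi|_{-p}^2/2)\le2u(a|\xi|_{-p}^2),
\]
so every test function satisfies \eqref{eq:test} with
$K=\sqrt2\,\|\vf\|_{q,u}$.

For (iii), note that the inclusion $\ce_q'\to\ce_p'$ is the transpose
of $i_{p,q}$ and has the same Hilbert--Schmidt norm. Apply Lemma
\ref{lem:torus} to $X=\ce_c$ with
\[
 |\cdot|_X=|\cdot|_{-p},\quad|\cdot|_H=|\cdot|_{-q},\quad
 \tau=\|i_{p,q}\|_{HS}^2,\quad w(r)=K^2u(ar).
\]
It gives $f_n\in\ce_{q,c}^{\sym n}$ with
$|f_n|_q^2/\ell_u(n)\le K^2(a\tau)^n$. Summing over $n$ proves (iii).

Finally, under the condition in (ii) we can apply (iii) for every $q$,
with $a=1$ and $p$ large. The kernels are determined by $F$, so
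$\vf\in[\ce]_u$.
\end{proof}

\section{Intrinsic topology and Hida measures}\label{sec:4}

Put $U(t)=u(t^2)^{1/2}=e^{\theta(t)}$. We identify a test function with
the pointwise sum of its series \eqref{eq:chaos} on $\ce_c'$. The proof
below shows that this sum exists and is analytic on each $\ce_{p,c}'$,
so it is the analytic extension used in \cite{akk}. The intrinsic
norms, which go back to Lee \cite{lee}, are
\[
 \|\vf\|_{\ca_{p,u}}=\sup_{x\in\ce_{p,c}'}
 \frac{|\vf(x)|}{U(|x|_{-p})}.
\]

We need two preliminary facts. The first is the pair of Hermite
identities
\begin{equation}\label{eq:hermite}
 \wick{x^{\otimes n}}=\int_{\ce'}(x+iy)^{\otimes n}\,d\mu(y),\qquad
 x^{\otimes n}=\int_{\ce'}\wick{(x+y)^{\otimes n}}\,d\mu(y),
\end{equation}
understood weakly, for $x\in\ce_c'$ (see \cite{kuo96}). Both follow by
comparing powers of $\eta$, from the generating function
$\wick{e^{\la x,\eta\ra}}=e^{\la x,\eta\ra-\la\eta,\eta\ra/2}$ and the
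formula $\int e^{\la y,\eta\ra}d\mu(y)=e^{\la\eta,\eta\ra/2}$.

The second is a Gaussian estimate. By (b), $\ce$ is separable.
Orthonormalizing a dense sequence of $\ce$ in $\ce_q$, we get a basis
$\{e_j\}\subset\ce$ of $\ce_q$ whose span is dense in $\ce$. Hence
\begin{equation}\label{eq:basis}
 |x|_{-q}^2=\sum_j|\la x,e_j\ra|^2,\qquad x\in\ce_c',
\end{equation}
with both sides infinite when $x\notin\ce_{q,c}'$. Let
$\tau=\sum|e_j|_0^2=\|i_{q,0}\|_{HS}^2$. By \eqref{eq:basis},
$|y|_{-q}^2$ is a convex combination of variables $\tau g_j^2$, each
$g_j$ being standard normal under $\mu$. Jensen's inequality gives
$\int e^{c|y|_{-q}^2}d\mu(y)\le(1-2c\tau)^{-1/2}$ when
$0\le2c\tau<1$. Since $U(4t)\le\sqrt{c_1}\,e^{8c_2t^2}$, it follows
that for all large $q$ the measure $\mu$ is carried by $\ce_q'$ and
\[
 M_q:=U(0)\int_{\ce'}U(4|y|_{-q})\,d\mu(y)<\infty .
\]
As $\theta$ is convex and nonnegative, $U(r)\le U(0)U(s)U(t)$ whenever
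$0\le r\le\max(s,t)$. Therefore, for every measurable function $R$,
\begin{equation}\label{eq:conv}
 0\le R(y)\le2(t+|y|_{-q})\quad\Longrightarrow\quad
 \int_{\ce'}U(R(y))\,d\mu(y)\le M_q\,U(4t).
\end{equation}

\begin{theorem}\label{thm:top}
Let $u\in C_{+,1/2}$ satisfy {\rm(U0), (U2), (U3)}. For each $p$ and
all sufficiently large $q$, every $\vf\in[\ce]_u$ satisfies
\[
 \|\vf\|_{\ca_{p,u}}\le\sqrt2\,M_q\|\vf\|_{q,u},\qquad
 \|\vf\|_{p,u}\le M_q\big(1-16\|i_{q,p}\|_{HS}^2\big)^{-1/2}
 \|\vf\|_{\ca_{q,u}} .
\]
Thus the two families of norms define the same topology on $[\ce]_u$.
\end{theorem}

\begin{remark}
The proof of the second inequality follows \cite{akk}. The first is
deduced there from the continuity of a Fourier--Gauss transform
\cite{kks}. Here both come from \eqref{eq:conv}.
\end{remark}

\begin{proof}
Take $q$ so large that $M_q<\infty$, $4\rho^{q-p}\le1$ and
$16\|i_{q,p}\|_{HS}^2<1$. By the first identity in \eqref{eq:hermite},
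then \eqref{eq:majorant} and \eqref{eq:conv},
\begin{align*}
 \sum_n\sup_{|x|_{-q}\le t}|\la\wick{x^{\otimes n}},f_n\ra|
 &\le\int_{\ce'}\sum_n|f_n|_q\,(t+|y|_{-q})^n\,d\mu(y)\\
 &\le\sqrt2\,M_q\|\vf\|_{q,u}\,U(4t).
\end{align*}
So the series \eqref{eq:chaos} converges uniformly on bounded subsets
of $\ce_{p,c}'$, and its sum is analytic there. Since
$|x|_{-q}\le|x|_{-p}/4$, the choice $t=|x|_{-p}/4$ gives
\begin{equation}\label{eq:dom}
 \sum_n|\la\wick{x^{\otimes n}},f_n\ra|
 \le\sqrt2\,M_q\|\vf\|_{q,u}\,U(|x|_{-p}),
\end{equation}
which proves the first inequality.

By \eqref{eq:dom}, used with a large index $p$, and \eqref{eq:conv},
the series for $\vf(\xi+y)$ may be integrated term by term in $y$. The
second identity in \eqref{eq:hermite} then gives
$S\vf(\xi)=\int\vf(\xi+y)\,d\mu(y)$. Using \eqref{eq:conv} again,
\[
 |S\vf(\xi)|\le\|\vf\|_{\ca_{q,u}}\int_{\ce'}U(|\xi+y|_{-q})\,d\mu(y)
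 \le M_q\|\vf\|_{\ca_{q,u}}\,u(16|\xi|_{-q}^2)^{1/2}.
\]
The second inequality follows from Theorem \ref{thm:test}\,(iii), with
$a=16$ and with $p$ and $q$ interchanged.
\end{proof}

A positive measure $\nu$ on $\ce'$ is a \emph{Hida measure} for $u$ if
all test functions are $\nu$-integrable and $\vf\mapsto\int\vf\,d\nu$
belongs to $[\ce]_u^*$.

\begin{theorem}\label{thm:measure}
Let $u\in C_{+,1/2}$ satisfy {\rm(U0), (U2), (U3)}. Then $\nu$ is a
Hida measure for $u$ if and only if, for some $p$, it is carried by
$\ce_p'$ and
\[
 \int_{\ce_p'}u(|x|_{-p}^2)^{1/2}\,d\nu(x)<\infty .
\]
\end{theorem}

\begin{remark}
The necessity is proved in \cite{akk} by testing $\nu$ against an
entire function of $\sum_j\la x,e_j\ra^2$. We use polynomials in the
partial sums, so the functional never has to be extended beyond
$[\ce]_u$.
\end{remark}

\begin{proof}
The sufficiency follows from Theorem \ref{thm:top} and
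\[
 \int|\vf|\,d\nu\le\|\vf\|_{\ca_{p,u}}\int U(|x|_{-p})\,d\nu(x).
\]

Conversely, let $\nu$ be a Hida measure. By Theorem \ref{thm:top} there
are $K$ and $q$ with $|\int\vf\,d\nu|\le K\|\vf\|_{\ca_{q,u}}$ on
$[\ce]_u$. With $\{e_j\}$ as in \eqref{eq:basis}, the polynomial
\[
 \vf(x)=\ell_u(2n)^{1/2}\Big(\sum_{j\le d}\la x,e_j\ra^2\Big)^n
\]
is a test function. On $\ce_{q,c}'$ it satisfies
$|\vf(x)|\le\ell_u(2n)^{1/2}|x|_{-q}^{2n}\le U(|x|_{-q})$, so
$\|\vf\|_{\ca_{q,u}}\le1$. Letting $d\to\infty$, we get by monotone
convergence
\[
 \ell_u(2n)^{1/2}\int_{\ce'}|x|_{-q}^{2n}\,d\nu(x)\le K,
 \qquad n\ge0 .
\]
The cases $n=0,1$ show that $\nu(\ce')\le K$ and that $\nu$ is carried
by $\ce_q'$. For $p=q+1$ we have $|x|_{-p}\le\rho|x|_{-q}$, and Lemma
\ref{lem:even} yields
\[
 \int U(|x|_{-p})\,d\nu(x)\le K\,U(0)+2K\sum_{n=0}^\infty\rho^{2n}
 <\infty .\qedhere
\]
\end{proof}

\section{Comparison with the CKS-space}\label{sec:5}

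The theorems for weight sequences \cite[Theorems 1.1 and 1.2]{akk} are
the starting point of the proof in \cite{akk}. We have not used them,
but they too follow from Lemma \ref{lem:torus}.

For a CKS-space $[\ce]_\alpha\subset(L^2)\subset[\ce]_\alpha^*$, put
$b(n)=\alpha(n)/n!$ in the case of generalized functions and
$b(n)=1/(n!\alpha(n))$ in the case of test functions. The squared norms
are $\sum|f_n|_{-q}^2/b(n)$ and $\sum|f_n|_q^2/b(n)$, respectively. The
growth function is the entire function $G(r)=\sum b(n)r^n$. The
conditions near-(B2) and near-($\widetilde{\rm B}2$) of \cite{akk} say,
in the respective cases, that
\begin{equation}\label{eq:near}
 K_1k_1^n\gamma(n)\le b(n)\le K_2k_2^n\gamma(n)
\end{equation}
for a positive log-concave sequence $\gamma$ and positive constants
$K_1,K_2,k_1,k_2$.

\begin{theorem}
If \eqref{eq:near} holds, then part {\rm(ii)} of Theorem
\ref{thm:gen}, respectively of Theorem \ref{thm:test}, holds for the
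CKS-space with $G$ in place of $u^*$, respectively of $u$.
\end{theorem}

\begin{proof}
The necessity follows from the Schwarz inequality and (a), as before.
For the sufficiency fix $n$ and put $r=\gamma(n)/\gamma(n+1)$. The
log-concave sequence $m\mapsto\gamma(m)r^m$ takes equal values at $n$
and $n+1$, so it is largest there. Hence
$G\big(r/(2k_2)\big)\le2K_2\gamma(n)r^n$, and
\[
 \ell_G(n)\le2K_2(2k_2)^n\gamma(n)
 \le\frac{2K_2}{K_1}\Big(\frac{2k_2}{k_1}\Big)^nb(n).
\]
Apply Lemma \ref{lem:torus} with $w(r)=K^2G(ar)$ and with the norms
chosen as in section \ref{sec:3}. The squared norm of the resulting
series is at most $(2K^2K_2/K_1)\sum_n(2k_2a\tau/k_1)^n$. This is
finite when $\tau$ is small, which is arranged by taking the larger of
the two indices large enough.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ar} N. Aronszajn, Theory of reproducing kernels,
Trans. Amer. Math. Soc. 68 (1950), 337--404.

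\bibitem{akk2} N. Asai, I. Kubo and H.-H. Kuo, Characterization of test
functions in CKS-space, in: Mathematical Physics and Stochastic
Analysis, World Scientific, 2000.

\bibitem{akk3} N. Asai, I. Kubo and H.-H. Kuo, Roles of log-concavity,
log-convexity, and growth order in white noise analysis,
arXiv:math/0104132.

\bibitem{akk} N. Asai, I. Kubo and H.-H. Kuo, General characterization
theorems and intrinsic topologies in white noise analysis,
arXiv:math/0104133. (Theorem numbers refer to this version.)

\bibitem{bd} P. J. Boland and S. Dineen, Holomorphic functions on fully
nuclear spaces, Bull. Soc. Math. France 106 (1978), 311--336.

\bibitem{cks} W. G. Cochran, H.-H. Kuo and A. Sengupta, A new class of
white noise generalized functions, Infin. Dimens. Anal. Quantum Probab.
Relat. Top. 1 (1998), 43--67.

\bibitem{ghor} R. Gannoun, R. Hachaichi, H. Ouerdiane and A. Rezgui, Un
th\'eor\`eme de dualit\'e entre espaces de fonctions holomorphes \`a
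croissance exponentielle, J. Funct. Anal. 171 (2000), 1--14.

\bibitem{gmn} M. Grothaus, J. M\"uller and A. Nonnenmacher, An improved
characterisation of regular generalised functions of white noise and an
application to singular SPDEs, arXiv:2109.02319.

\bibitem{ho} L. H\"ormander, An Introduction to Complex Analysis in
Several Variables, 3rd ed., North-Holland, 1990.

\bibitem{klpsw} Yu. G. Kondratiev, P. Leukert, J. Potthoff, L. Streit
and W. Westerkamp, Generalized functionals in Gaussian spaces: the
characterization theorem revisited, J. Funct. Anal. 141 (1996),
301--318; arXiv:math/0303054.

\bibitem{ks} Yu. G. Kondratiev and L. Streit, Spaces of white noise
distributions: constructions, descriptions, applications I,
Rep. Math. Phys. 33 (1993), 341--366.

\bibitem{kks} I. Kubo, H.-H. Kuo and A. Sengupta, White noise analysis
on a new space of Hida distributions, Infin. Dimens. Anal. Quantum
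Probab. Relat. Top. 2 (1999), 315--335.

\bibitem{kuo96} H.-H. Kuo, White Noise Distribution Theory, CRC Press,
1996.

\bibitem{kps} H.-H. Kuo, J. Potthoff and L. Streit, A characterization
of white noise test functionals, Nagoya Math. J. 121 (1991), 185--194.

\bibitem{lee} Y.-J. Lee, Analytic version of test functionals, Fourier
transform, and a characterization of measures in white noise calculus,
J. Funct. Anal. 100 (1991), 359--380.

\bibitem{ps} J. Potthoff and L. Streit, A characterization of Hida
distributions, J. Funct. Anal. 101 (1991), 212--229.

\end{thebibliography}

\end{document}
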